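\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator*{\res}{res}

\title[Range of validity of the $x-y$ swap]{The exact range of validity of the $x-y$ swap in topological recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the universal $x-y$ swap formula to hold on a spectral curve with finitely many special points, compact or not, and with an arbitrary bi-differential $B$. The cases $(g,n)=(0,3),(0,4)$ of the formula already force $B$, $dx\,dy$ and $d\log(dx/dy)$ to extend meromorphically to a compact curve with an involution. The functions $x$ and $y$ need not extend.

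As an application, we prove the formula for curves on which $x$ and $y$ have affine monodromy or essential singularities, and we list all pairs of entire functions with finitely many critical points for which it holds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Topological recursion}\label{sec:input}
By a \emph{spectral curve}, the input of topological recursion \cite{EO07}, we mean the following data:
\begin{itemize}
\item a Riemann surface $\Sigma$ with finitely many components, not necessarily compact;
\item meromorphic differentials $dx$, $dy$ on $\Sigma$, nonzero on each component (their primitives are used only locally);
\item a symmetric meromorphic bi-differential $B$ on $\Sigma^2$ whose only singularity is a double pole on the diagonal with bi-residue $1$.
\end{itemize}
For instance, $\Sigma$ can be a union of small discs, as in the correspondence with cohomological field theories \cite{DOSS14}. Then $B$ ranges over an infinite-dimensional space.

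Let $r-1$ and $s-1$ be the orders of $dx$ and $dy$ at a point. The points with $r+s\le0$ take no part in the recursion, and \emph{we delete them from $\Sigma$}. The remaining zeros and poles of $dx$ and $dy$ are called \emph{special}. We assume that they form a finite set, and split it arbitrarily as $\cP\sqcup\cP^\vee$.

We use the recursion in the generalized form of \cite{ABDKS25a}, recalled in Section~\ref{sec:mixed}. It produces from $(\Sigma,dx,dy,B,\cP)$ symmetric differentials $\omega^{(g)}_n$, $n\geq1$, $2g-2+n>0$, with poles in $\cP$; one also puts $\omega_2^{(0)}=B$. If the special points are simple zeros of $dx\,dy$ at which $x$ and $y$ are regular, and $\cP$ consists of the zeros of $dx$, this is the Chekhov--Eynard--Orantin recursion with $\omega_1^{(0)}=y\,dx$ \cite[Theorem 2.15]{ABDKS25a}.

\subsection{The \texorpdfstring{$x-y$}{x-y} swap}
Put $\omega_n=\sum_g\hbar^{2g-2+n}\omega_n^{(g)}$, omitting $(g,n)=(0,1)$, and
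\[
\cS(\xi)=\frac{e^{\xi/2}-e^{-\xi/2}}{\xi},\qquad
\tilde B=B-\frac{dx_1dx_2}{(x_1-x_2)^2},\qquad
\int_i\alpha=u_i\hbar\,\cS(u_i\hbar\partial_{x_i})\frac{\alpha(z_i)}{dx_i}.
\]
The universal formula defines $\omega_n^\vee=\sum_g\hbar^{2g-2+n}\omega_n^{\vee,(g)}$ by
\begin{multline}\label{eq:swap}
\omega^\vee_n=(-1)^n\prod_{i=1}^n\Bigl(\sum_{k\ge0}\bigl(-d_i\tfrac1{dy_i}\bigr)^k[u_i^k]\,
\frac{dx_i}{u_i\hbar}\,e^{u_i(\cS(u_i\hbar\partial_{x_i})-1)y_i}\Bigr)\\
\sum_\Gamma\frac1{|\mathrm{Aut}\,\Gamma|}\prod_{e}\int_{e(1)}\!\!\cdots\int_{e(|e|)}\omega_{|e|}.
\end{multline}
Here $\Gamma$ is a connected graph on the vertices $1,\dots,n$, whose multiedges $e$ have $|e|\ge1$ legs attached to the vertices $e(1),\dots,e(|e|)$. If $|e|=2$ and $e(1)=e(2)$, then $B$ is replaced by $\tilde B$. The conventions of \cite{ABDKS22} differ from ours by $y\mapsto-y$.

We say that \emph{the swap holds in type $(g,n)$} if $\omega_n^{\vee,(g)}$ equals the differential produced by the recursion from $(\Sigma,dy,dx,B,\cP^\vee)$. We say that \emph{the swap holds} if it holds in all types.

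\subsection{Historical perspective}
The formula was conjectured by Borot et al.\ \cite{BCGFLS21} and brought to the form \eqref{eq:swap} in \cite{Hoc23,ABDKS22}. Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin proved it for a compact curve, meromorphic $x$ and $y$ with simple disjoint critical points, and the Bergman kernel \cite[Theorems 1.8 and 1.14]{ABDKS22}. They later extended it to arbitrary meromorphic $dx$ and $dy$, still on a compact curve \cite{ABDKS25a}.

Several recent works leave this framework. Weller \cite{Wel26} considers infinite ramification loci. Chidambaram and Hock \cite{CH26} treat the Bouchard--Eynard recursion on the $(r,s)$ curves. Curves with a group action and an equivariant $B$ are studied in \cite{ABDKS26,HLW26}, where the dual differentials in general acquire extra poles at the fixed points. Certain exponential changes of $x$ and $y$ are governed by the related symplectic duality \cite{ABDKS24}.

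Both the recursion and \eqref{eq:swap} make sense for every input of Section~\ref{sec:input}, and we determine for which of them the swap holds. We know of no earlier converse to the swap theorem. The nearest statement is that KP integrability of the recursion forces the curve to be rational \cite[Theorem 3.8]{ABDKS25b}. A classical analogue is the converse of Abel's theorem \cite{Gri76}.

\subsection{Main results}

\subsubsection{Compact models}
The answer is expressed through
\[
Q=dx\,dy,\qquad \theta=\tfrac12\,d\log\frac{dx}{dy}.
\]

\begin{definition}\label{def:model}
A \emph{compact model} of $(\Sigma,dx,dy)$ is a compact, possibly disconnected, Riemann surface $S$ with a holomorphic involution $\iota$ and an open embedding $\Sigma\subset S$ such that
\begin{itemize}
\item $\Sigma\cap\iota\Sigma=\varnothing$, and every component of $S$ meets $\Sigma\cup\iota\Sigma$;
\item $Q$ and $\theta$ extend meromorphically to $S$, with $\iota^*Q=-Q$ and $\iota^*\theta=\theta$.
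\end{itemize}
The points of $S\setminus(\Sigma\cup\iota\Sigma)$ are called \emph{outer}. The model is \emph{admissible} if every outer point is of one of the following kinds:
\begin{itemize}
\item \emph{ordinary}: $Q$ is holomorphic and nonzero, and $\theta$ is holomorphic;
\item \emph{polar}: $Q$ has a pole of order at least $2$, and $\theta^2/Q$ is holomorphic;
\item \emph{Bessel}: the point is fixed by $\iota$, both $Q$ and $\theta$ have simple poles, and $\res\theta=\pm\frac32$.
\end{itemize}
\end{definition}

\begin{definition}
A \emph{kernel} on a compact model is a symmetric meromorphic bi-differential on $S^2$ that is odd under $\iota$ in each variable and has a double pole with bi-residue $1$ on the diagonal. Its other poles may lie only on the graph of $\iota$ and on $\{q\}\times S$, $S\times\{q\}$ for outer points $q$. We write $\nu_q\ge0$ for the maximal order of its pole along $\{q\}\times S$. The kernel is \emph{regular} if all $\nu_q=0$.
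\end{definition}

Regular kernels always exist: take $\frac12(1-\iota_1^*)(1-\iota_2^*)B_S$ for a Bergman kernel $B_S$ of $S$. The model is \emph{split} if $S$ consists of two copies of a curve $C\supset\Sigma$ interchanged by $\iota$. Regular kernels are then the Bergman kernels of $C$, up to holomorphic terms. In the non-split case they are Prym kernels.

\subsubsection{The classification}
Let $V$ be the space of meromorphic differentials on $\Sigma$ spanned by the Taylor coefficients of $B(\cdot,w)$ in $w$ at all points of $\Sigma$. In \eqref{eq:F} we define explicit local expressions $F_{g,n}[\alpha]$, $\alpha\in V$, which do not involve the recursion. The first one is $F_{0,3}[\alpha]=\alpha^2/2Q$.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Given $(\Sigma,dx,dy)$, there exists $B$ for which the swap holds if and only if $(\Sigma,dx,dy)$ has an admissible compact model. In this case the swap holds for every regular kernel on that model.
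\item The swap holds for a given $(\Sigma,dx,dy,B)$ if and only if $B$ extends to a kernel on an admissible compact model and
\begin{equation}\label{eq:balance}
\sum_{q\,:\,\nu_q>0}\res_q\ \beta\,F_{g,n}[\alpha]=0\qquad\text{for all }\alpha,\beta\in V\text{ and all }(g,n).
\end{equation}
If the swap holds and $\nu_q>0$, then $Q$ has a pole of order greater than $\nu_q$ at $q$.
\end{enumerate}
\end{theorem}

So the validity of the swap does not depend on the choice of $\cP$, and on a given model all suitable kernels lie in a finite-dimensional affine space. The next theorem says how much of the formula is responsible for this.

\begin{theorem}\label{thm:finite}
\leavevmode
\begin{enumerate}
\item If the swap holds in types $(0,3)$ and $(0,4)$, then $B$ extends to a kernel on a compact model of $(\Sigma,dx,dy)$.
\item If $B$ extends to a regular kernel on a compact model and the swap holds for $2g-2+n\le3$, then it holds in all types.
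\item The bound $3$ cannot be lowered. Without regularity, no bound works for all curves.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $dx$ and $dy$ be meromorphic on a compact curve. The outer points of the split model are the deleted points with $r+s\le0$, and they are polar. This recovers the theorems of \cite{ABDKS22,ABDKS25a}. In general, $x$ and $y$ may have essential singularities and monodromy $(x,y)\mapsto(cx+c',\pm c^{-1}y+c'')$; see Section~\ref{sec:examples}.
\end{remark}

\begin{remark}
Non-regular kernels are described by the equations \eqref{eq:balance}, and we do not list their solutions. Infinite sets of special points and divergent formal input are not considered.
\end{remark}

\subsection{Organization of the paper}
In Section~\ref{sec:criterion} we reduce the swap to the conditions $dF_{g,n}[\alpha]\in V$. In Section~\ref{sec:algebraic} we construct a compact model from two of them. In Section~\ref{sec:outer} we study $F_{g,n}$ at outer points and prove the theorems, except for Theorem~\ref{thm:finite}(3), which follows from the examples of Section~\ref{sec:examples}.

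\section{Mixed differentials and a criterion for the swap}\label{sec:criterion}

\subsection{The space \texorpdfstring{$V$}{V}}
An element of $V$ has finitely many poles and no residues. It is determined by its principal parts, and these can be prescribed arbitrarily.

\begin{lemma}\label{lem:V}
\leavevmode
\begin{enumerate}
\item Let $f$ be a meromorphic function on $\Sigma$ with finitely many poles. Then $df\in V$ if and only if $\sum_{p\in\Sigma}\res_pf\beta=0$ for all $\beta\in V$.
\item Let $\alpha_w$ be a holomorphic family of meromorphic differentials, with poles of bounded order at finitely many points that depend holomorphically on $w$. If $\alpha_w\in V$ for generic $w$, then $\alpha_w$ and all its derivatives in $w$ lie in $V$ for every $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\sum_{p}\res_{w=p}f(w)B(w,z)=df(z)-\alpha(z)$, where $\alpha\in V$ has the principal parts of $df$. The left hand side is locally a contour integral depending holomorphically on $z$. Its Taylor coefficients are the sums $\sum_p\res_pf\beta$, with $\beta$ running over the generators of $V$.

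(2) Let $D$ be a union of small disjoint discs around the possible poles at $w=w_0$. For generic $w$ near $w_0$, the periods of $\alpha_w$ around the discs vanish, and
$\alpha_w(z)=\frac1{2\pi i}\oint_{\partial D}\alpha_w(z')\int^{z'}B(\cdot,z)$ for $z\notin \overline D$.
These identities are linear in $\alpha_w$ and holomorphic in $w$, so they hold for all derivatives at $w_0$. A differential that satisfies them and has at most one pole in each disc lies in $V$.
\end{proof}

\subsection{Recollections on mixed differentials}\label{sec:mixed}
Let $z_\pm$ be the points near $z$ with $x(z_\pm)=x(z)\pm v/2$. We write
\[
\int\alpha=\int_{z_-}^{z_+}\alpha=v\,\cS(v\partial_x)\frac{\alpha}{dx},\qquad \ell=\int y\,dx=vy+O(v^3).
\]
For a power series $G$ in $v$ whose coefficients are functions of $z$, put
\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi(G)&=\sum_{k\ge1}\hbar^k(-\partial_y)^{k-1}\frac{dx}{dy}[v^{k+1}]\,e^{(\ell-vy)/\hbar}G\\
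&=\sum_{\chi\ge1}\hbar^\chi\sum_{i\ge0}(-\partial_y)^{\chi+i-1}\frac{dx}{dy}[v^{\chi+1}]\frac{(\ell/v-y)^i}{i!}\,G .
\end{aligned}
\end{equation}
The sums over $i$ are finite. The mixed differentials $\omega_{m,n}=\sum_g\hbar^{2g-2+m+n}\omega^{(g)}_{m,n}$ are defined by $\omega_{m,0}=\omega_m$ and
\begin{gather}\label{eq:step}
\omega_{m,n+1}(z_I;z,z_J)+\omega_{m+1,n}(z,z_I;z_J)=d\,\Phi\Bigl(e^{\cT_\varnothing}\sum_{\pi}\prod_{K\in\pi}\cT_K\Bigr),\\
\notag
\cT_K=\sum_{k\ge1}\frac1{k!}\int\!\cdots\!\int\omega_{k+|K\cap I|,|K\cap J|}(\cdot,\dots,\cdot,z_{K\cap I};z_{K\cap J}).
\end{gather}
Here $|I|=m$, $|J|=n$, $\pi$ runs over the set partitions of $I\sqcup J$, and $B$ is replaced by $\tilde B$ in $\cT_\varnothing$. This is the recursion of \cite{ABDKS22} (see also \cite[Section 3.2]{ABDKS25a}), written with $v=u\hbar$ and with the coefficient of $u^0$ moved to the left. We call $z_I,z_J$ the \emph{passive} variables, and $(g,m+n)$ the \emph{type} of $\omega^{(g)}_{m,n}$. The unstable terms are $\omega^{(0)}_{2,0}=-\omega^{(0)}_{1,1}=\omega^{(0)}_{0,2}=B$.

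We use the following facts \cite[Theorem 1.17]{ABDKS22}. They hold for any symmetric $\omega_n$ whose stable terms are regular on the diagonals.
\begin{itemize}
\item[(F1)] $\omega_{m,n}$ is symmetric in each of its two groups of variables. Its stable terms have no poles on the diagonals inside a group. Moreover, $\omega_{0,n}=\omega_n^\vee$.
\item[(F2)] Equation \eqref{eq:step} remains true if one interchanges $x$ with $y$ and the two groups with each other.
\end{itemize}
They are stated there for compact curves. In each type, however, they are local identities in finite jets of the input, and all finite jets are realized by rational data on $\C P^1$. So they hold on any $\Sigma$.

The recursion of \cite[Definition 2.8]{ABDKS25a} can now be stated as follows: $\omega^{(g)}_{m+1}(z,z_I)$ is the unique element of $V$ with poles only in $\cP$ for which $\omega^{(g)}_{m,1}(z_I;z)$ is holomorphic in $z$ at $\cP$. The result is symmetric \cite[Proposition 2.14]{ABDKS25a}, so $\omega_n^{(g)}\in V^{\otimes n}$.

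\subsection{The criterion}
For a differential $\alpha$ define functions $F_{g,n}[\alpha]$, of degree $n-1$ in $\alpha$, by
\begin{equation}\label{eq:F}
F[\alpha]=\sum_{2g-2+n>0}\hbar^{2g-2+n}F_{g,n}[\alpha]=\Phi(G[\alpha]),\qquad
G[\alpha]=\exp\Bigl(\frac12\iint\tilde B+\int\alpha\Bigr).
\end{equation}
Only these powers of $\hbar$ occur, since the part of $G[\alpha]$ of degree $n-1$ is $v^{n-1}$ times an even series. Consider the conditions
\begin{equation}\tag{$\mathrm C_{g,n}$}
dF_{g,n}[\alpha]\in V\quad\text{for all }\alpha\in V.
\end{equation}
We write $\chi=2g-2+n$. For stable types, $(g',n')\prec(g,n)$ means $g'\le g$ and $\chi'<\chi$.

\begin{proposition}\label{prop:criterion}
Let $T$ be a set of stable types that is closed downwards under $\prec$. The swap holds in all types of $T$ if and only if $(\mathrm C_{g,n})$ holds for all $(g,n)\in T$.
\end{proposition}

\begin{proof}
Call a multi-differential \emph{normalized} in a variable if it lies in $V$ for generic values of the other variables.

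A product of factors of types $(g_j,n_j)$ in \eqref{eq:step}, other than $\tilde B$, is integrated over some numbers $k_j\geq1$ of variables. It contributes to type $(g,n)$ through the multilinear form associated with $F_{g',n'}$, where
\begin{equation}\label{eq:count}
n'=1+\sum k_j,\qquad \chi=\chi'+\sum\chi_j,\qquad g=g'+\sum(g_j+k_j-1).
\end{equation}
Since $\chi'\ge1$, all stable factors have types $\prec(g,n)$. Also $(g',n')\prec(g,n)$, unless every factor is $\pm B(\cdot,z_i)$.

We argue by induction. Assume that in all types $\prec(g,n)$ condition (C) and the swap hold, and the mixed differentials are normalized in all variables. Consider \eqref{eq:step} in type $(g,n)$.

\emph{Step (a).} A passive variable enters exactly one factor of each term on the right. This factor is differentiated in other variables and restricted to their diagonal. By (F1) and Lemma~\ref{lem:V}(2), the right hand side is normalized in every passive variable.

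\emph{Step (b).} Fix generic values of the passive variables. Each factor is then the integral of an element of $V^{\otimes k_j}$, so their product is a linear combination of powers $(\int\alpha)^{n'-1}$ with $\alpha\in V$. By \eqref{eq:count} and the inductive assumption, the right hand side is congruent modulo $V$, in the variable $z$, to
\begin{equation}\label{eq:defect}
\pm\,[\epsilon_1\cdots\epsilon_{n-1}]\ dF_{g,n}\Bigl[\sum\epsilon_iB(\cdot,z_i)\Bigr],
\end{equation}
where $z_1,\dots,z_{n-1}$ are the passive variables. By Lemma~\ref{lem:V}(2), the differential \eqref{eq:defect} lies in $V$ for generic $z_i$ if and only if $(\mathrm C_{g,n})$ holds.

\emph{Step (c).} Suppose that the swap holds in type $(g,n)$. Then $\omega^{(g)}_{0,n}$ is normalized. Applying Step (a) $n-1$ times, we see that $\omega^{(g)}_{n-1,1}$ is normalized in its last variable. So is $\omega^{(g)}_{n,0}$, and Step (b) gives $(\mathrm C_{g,n})$.

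\emph{Step (d).} Suppose that $(\mathrm C_{g,n})$ holds. By Steps (a) and (b), the differentials $\omega^{(g)}_{n-1,1},\dots,\omega^{(g)}_{0,n}$ are, one after another, normalized in all variables. It remains to follow the poles, as in \cite{ABDKS22,ABDKS25a}. Equation \eqref{eq:step} creates no poles at fixed points in a passive variable. Since the $\omega_{m,1}$ are holomorphic at $\cP$ in the last variable, so is $\omega^{(g)}_{0,n}$. By (F1), its poles lie only in $\cP^\vee$. Since the $\omega_{m,0}$ are holomorphic at $\cP^\vee$, so is $\omega^{(g)}_{1,n-1}$ in its first variable. By (F2), these are the properties that define the differential of the dual recursion.
\end{proof}

\begin{remark}
Steps (a)--(c) use only that both systems lie in tensor powers of $V$. The necessary conditions below therefore apply to every version of the recursion that has the projection property, including that of Bouchard and Eynard.
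\end{remark}

\subsection{The flat coordinate}
Away from the zeros and poles of $Q$ and $\theta$, choose a coordinate $t$ with $dt^2=Q$. Then $dx=e^hdt$ and $dy=e^{-h}dt$, where $dh=\theta$. Put
\[
\lambda=\frac\theta{dt},\qquad a=\frac\alpha{dt},\qquad
b_{ij}=\partial_{t_1}^i\partial_{t_2}^j\Bigl(\frac{B}{dt_1dt_2}-\frac1{(t_1-t_2)^2}\Bigr)\Big|_{t_1=t_2=t}.
\]
Give $\partial_t^k\lambda$ and $\partial_t^ka$ weight $k+1$, and $b_{ij}$ weight $i+j+2$. For any other coordinate $\zeta$ we have
\begin{equation}\label{eq:coord}
\frac{d\zeta_1d\zeta_2}{(\zeta_1-\zeta_2)^2}-\frac{dt_1dt_2}{(t_1-t_2)^2}=d_1d_2\log\frac{\zeta_1-\zeta_2}{t_1-t_2}.
\end{equation}
Hence the $t$-jets of this difference on the diagonal are universal polynomials, without constant term, in $\partial_t^2\zeta/\partial_t\zeta$ and its $t$-derivatives.

\begin{lemma}\label{lem:flat}
$F_{g,n}[\alpha]$ is a universal polynomial of weight $2\chi$ in the $\partial_t^k\lambda$, $\partial_t^ka$ and $b_{ij}$. In particular,
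\begin{gather}\label{eq:F0n}
F_{0,n}[\alpha]=\frac{(-e^h\partial_t)^{n-3}\bigl(e^{-(n-3)h}a^{n-1}\bigr)}{(n-1)!},\qquad
F_{1,1}=\frac{b_{00}}2-\frac{\lambda^2}{24},\\ \label{eq:F04}
F_{0,3}[\alpha]=\frac{\alpha^2}{2Q},\qquad
F_{0,4}[\alpha]=\frac{\theta\alpha^3}{6Q^2}-\frac{\alpha\,d(\alpha^2/Q)}{4Q}.
\end{gather}
\end{lemma}

\begin{proof}
Substitute $\partial_x=e^{-h}\partial_t$ and $\partial_y=e^h\partial_t$ in \eqref{eq:Phi}, and use \eqref{eq:coord} with $\zeta=x$. This gives a polynomial in the listed variables and $e^{\pm h}$. By \eqref{eq:Phi} it is invariant under $(x,y)\mapsto(cx,c^{-1}y)$, so $e^{\pm h}$ drops out. It is multiplied by $c^{-2\chi}$ under $(x,y)\mapsto(cx,cy)$, which gives the weight.

For $g=0$ only the term $i=0$ of \eqref{eq:Phi} contributes. Finally, $F_{1,1}=\tilde B(z,z)/2Q-\frac1{24}\partial_y^2\partial_xy$, where $\tilde B(z,z)/Q=b_{00}-\frac16\partial_t\lambda+\frac1{12}\lambda^2$ and $\partial_y^2\partial_xy=2\lambda^2-2\partial_t\lambda$.
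\end{proof}

\section{Construction of a compact model}\label{sec:algebraic}

\begin{proposition}\label{prop:algebraic}
If $(\mathrm C_{0,3})$ and $(\mathrm C_{0,4})$ hold, then $B$ extends to a kernel on a compact model of $(\Sigma,dx,dy)$.
\end{proposition}

We write $\cM(U)$ for the ring of meromorphic functions on $U$. An expression in $z,w$ has \emph{finite rank} if it is a finite sum of products $u_i(z)v_i(w)$ with meromorphic factors. Step (b) below resembles the theorem of Liv\v sic that commuting operators with imaginary parts of finite rank satisfy an algebraic equation \cite{LKMV95}.

\begin{proof}
Let $E$ be the space of $f\in\cM(\Sigma)$ with $df\in V$. The elements of $E$ with poles bounded by a fixed finite divisor form a finite-dimensional space. By polarization, $(\mathrm C_{0,3})$ says that
\begin{equation}\label{eq:product}
\alpha\beta/Q\in E\qquad\text{for all }\alpha,\beta\in V.
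\end{equation}
By prescribing principal parts, choose $\alpha_0,\alpha_1\in V$ such that $\alpha_0$ is nonzero and $f=\alpha_1/\alpha_0$ is nonconstant on every component of $\Sigma$. Put $W=\{\alpha/\alpha_0:\alpha\in V\}$.

\emph{Step (a): finite rank.} Let $U\subset\Sigma$ be a coordinate disc, let $p\in U$, and put $\gamma_w(z)=\int_p^wB(z,\cdot)$ for $w\in U$. This differential has only simple poles, at $z=p$ and $z=w$. For $\alpha,\beta\in V$, the sum of the residues of $\alpha\beta B(\cdot,w')/Q$ vanishes by \eqref{eq:product} and Lemma~\ref{lem:V}(1). Write this sum as an integral over a contour enclosing a path from $p$ to $w$ and all the other poles, and integrate in $w'$ along the path. By Lemma~\ref{lem:V}(1) again, $\alpha\gamma_w/Q\in E$.

Let $\phi\in W$. For generic $w\in U$ we conclude that the function
\[
z\longmapsto(\phi(z)-\phi(w))\,\alpha_0(z)\gamma_w(z)/Q(z)
\]
lies in $E$. It has no pole at $z=w$, so its poles are bounded independently of $w$. Hence $A_\phi(z,w)=(\phi(z)-\phi(w))\gamma_w(z)$ has finite rank on $\Sigma\times U$. The same then holds for
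\begin{equation}\label{eq:rank}
(\phi(z)-\phi(w))^2B(z,w)=(\phi(z)-\phi(w))\,d_wA_\phi+A_\phi\,d\phi(w).
\end{equation}
A bound on the rank is the vanishing of certain determinants, so it persists under analytic continuation. Taking one disc in each component, we see that the left hand side of \eqref{eq:rank} has finite rank on $\Sigma^2$.

\emph{Step (b): algebraic dependence.} Divide $A_\phi$ by $dz$ and regard it as an element of $\cM(U)\otimes_\C\cM(U)$. Its restriction to the diagonal is $\phi'=d\phi/dz$. In this tensor product
\[
(\phi\otimes1-1\otimes\phi)A_f=(f\otimes1-1\otimes f)A_\phi .
\]
Let $D$ be any $\C$-linear derivation of the abstract field $\cM(U)$. Apply $D\otimes1$ and multiply the two tensor factors. We obtain $f'\,D\phi=\phi'\,Df$. If $\phi|_U$ were transcendental over $\C(f)$, there would be a derivation with $Df=0$ and $D\phi=1$, which is impossible. So every $\phi\in W$ is integral over $\C(f)$ in $\cM(\Sigma)$.

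\emph{Step (c): the curve.} By Step (a), $B=(f(z)-f(w))^{-2}\sum u_i(z)v_i(w)$. Expanding in $w$ gives $V\subset\sum\C(f)u_i$. So the $\C(f)$-algebra $\mathcal K\subset\cM(\Sigma)$ generated by $W$ has finitely many integral generators. It is finite-dimensional and reduced, hence a product of finite extensions of $\C(f)$. Thus $\mathcal K=\cM(C)$ for a compact Riemann surface $C$. The inclusion $\mathcal K\subset\cM(\Sigma)$ comes from a holomorphic map $\Sigma\to C$ whose image meets every component.

For distinct $p,p'\in\Sigma$, choose $\beta_1,\beta_2\in V$, nonzero on every component, with poles of orders $3,2$ at $p$ and $2,2$ at $p'$, respectively. Then $\beta_1/\beta_2\in\mathcal K$ has a pole at $p$ and none at $p'$. So $\Sigma\to C$ is injective, hence an open embedding.

\emph{Step (d): vector fields.} For $\alpha\in V$ consider the vector field $X=\alpha/Q$. By \eqref{eq:product}, the Lie derivative $L_X\beta=d(\alpha\beta/Q)$ preserves $V$. Therefore $X(f)=(L_X\alpha_1-fL_X\alpha_0)/\alpha_0\in\mathcal K$. So $\alpha/Q$ extends to a meromorphic vector field on $C$.

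Put $\psi=\theta\alpha_0^3/Q^2$. By \eqref{eq:F04}, \eqref{eq:product} and polarization of $(\mathrm C_{0,4})$, both $d\psi$ and $d(f\psi)$ lie in $V$. Hence
\[
\theta\,(\alpha_0/Q)^3\,df=\bigl(d(f\psi)-f\,d\psi\bigr)/Q
\]
is meromorphic on $C$, and so is $\theta$.

\emph{Step (e): the kernel.} Let $\mathcal B=B(z,w)/(Q(z)Q(w))$. For $\phi\in W$, the expression $(\phi(z)-\phi(w))^2\mathcal B$ is symmetric and has finite rank. By Step (d), it is meromorphic on $C$ in $z$ for generic fixed $w\in\Sigma$. It is therefore a finite sum of products of meromorphic vector fields on $C$. So $\mathcal B$ extends meromorphically to $C^2$. Taking $\phi=f$ and restricting to the diagonal, we see that $df^2/Q^2$, and hence $Q^2$, extends to $C$.

Consider an irreducible component of the polar divisor of $\mathcal B$ on which both projections to $C$ are nonconstant. On it $\phi(z)=\phi(w)$ for all $\phi\in W$, hence for all $\phi\in\mathcal K$. So it lies in the diagonal.

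Let $S\to C$ be the smooth, possibly disconnected, double cover on which the square root $Q$ of $Q^2$ is single-valued, and let $\iota$ be its involution. The branch $dx\,dy$ lifts $\Sigma$ to $S$, and this is a compact model. The bi-differential $\mathcal B\,Q(z)Q(w)$ extends $B$ and is odd in each variable. Its poles lie on the diagonal, the graph of $\iota$, and fibres of the projections. Since every component of $S$ meets $\Sigma\cup\iota\Sigma$, the pole on the diagonal is double with bi-residue $1$, and the fibres lie over outer points.
\end{proof}

\section{Analysis at the outer points}\label{sec:outer}

\subsection{A residue formula}
\begin{lemma}\label{lem:residue}
Let $x,y$ be defined on an annulus with monodromy $(x,y)\mapsto(cx,c^{-1}y)$, and let $y$, $dx$, $dy$ be holomorphic and nowhere zero. Suppose that $y^\kappa$ is single-valued and that $G(z_+,z_-)$ is holomorphic near the diagonal. Put $x_\pm=x(z_\pm)$ and $v=x_+-x_-$. Then
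\begin{equation}\label{eq:residue}
\oint y^{\kappa-1}dy\ [\hbar^\chi]\Phi(G)=\prod_{i=1}^{\chi-1}(\kappa-i)\ \oint\res_{z_+=z_-}\Bigl(\frac\ell v\Bigr)^{\kappa+2}\frac{G\,dx_+dx_-}{\ell^{\chi+2}} .
\end{equation}
\end{lemma}

The iterated residue is $\frac1{2\pi i}$ times the integral of a closed $2$-form over a thin tube around a circle in the diagonal. It can therefore be computed in any coordinates adapted to the diagonal.

\begin{proof}
Put $\varphi(y)=y^{\kappa-1}$. Integrate by parts $\chi+i-1$ times in the $i$-th term of \eqref{eq:Phi}; all products that occur are single-valued. By Taylor's formula, the left hand side becomes
\[
\oint dx\,[v^{\chi+1}]\sum_{i\ge0}\varphi^{(\chi-1+i)}(y)\frac{(\ell/v-y)^i}{i!}\,G
=\oint dx\,[v^{\chi+1}]\,\varphi^{(\chi-1)}(\ell/v)\,G.
\]
It remains to use $dv\wedge dx=dx_+\wedge dx_-$.
\end{proof}

We also need the integrated form of \eqref{eq:coord}. With $x'=dx/d\zeta$, it reads
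\begin{equation}\label{eq:prime}
\exp\frac12\iint\Bigl(\frac{d\zeta_1d\zeta_2}{(\zeta_1-\zeta_2)^2}-\frac{dx_1dx_2}{(x_1-x_2)^2}\Bigr)=\frac{v}{(\zeta_+-\zeta_-)\sqrt{x'_+x'_-}} .
\end{equation}

\begin{lemma}\label{lem:leading}
The coefficients of $\lambda^{n-3}a^{n-1}$ in $F_{0,n}$ and of $\lambda^{4g-2}$ in $F_{g,1}$ are nonzero.
\end{lemma}

\begin{proof}
By \eqref{eq:F0n}, the first one is $(n-3)!/(n-1)!$. The second one is the value of $F_{g,1}$ for $x=e^t$, $y=-e^{-t}$ and $B=dt_1dt_2/(t_1-t_2)^2$. Put $t_\pm=\tau\pm\xi/2$. Then $\ell=-\xi$, $v=e^\tau\xi\cS(\xi)$, $G[0]=\cS(\xi)$ and $dx_+\wedge dx_-=e^{2\tau}d\xi\wedge d\tau$. Equation \eqref{eq:residue} on the cylinder $\C/2\pi i\mathbb Z$, with $\kappa=0$, gives $F_{g,1}=(2g-2)!\,[\xi^{2g}]\cS(\xi)^{-1}$. This is a nonzero multiple of the $2g$-th Bernoulli number.
\end{proof}

\subsection{The three kinds of outer points}
Let $B$ be a kernel on a compact model. The elements of $V$ extend to odd meromorphic differentials on $S$. By Lemma~\ref{lem:flat} and \eqref{eq:coord}, each $F_{g,n}[\alpha]$ with $\alpha\in V$ extends to a meromorphic function on $S$; the sign of $dt$ is irrelevant because the weight is even. This function is odd, since $Q\mapsto-Q$ multiplies it by $(-1)^\chi$ and $\alpha\mapsto-\alpha$ multiplies it by $(-1)^{n-1}$.

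\begin{proposition}\label{prop:outer}
Let $q$ be an outer point, let $\nu=\nu_q$, and let $-\mu$ be the order of $Q$ at $q$.
\begin{enumerate}
\item If $\nu=0$ and $q$ is ordinary, polar or Bessel, then all $F_{g,n}[\alpha]$, $\alpha\in V$, are holomorphic at $q$.
\item If all $(\mathrm C_{g,n})$ hold, then $q$ is ordinary, polar or Bessel, and $\mu>\nu$ if $\nu>0$. For $\nu=0$ it suffices to assume $(\mathrm C_{0,3})$, $(\mathrm C_{1,1})$ and $(\mathrm C_{2,1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\delta=1$ if $\iota q=q$, and $\delta=0$ otherwise. Let $\zeta$ be a local coordinate at $q$, chosen odd if $\delta=1$. In that case $\mu$ is odd. Near $(q,q)$ we have
\begin{equation}\label{eq:Blocal}
B=\Bigl(\frac1{(\zeta_1-\zeta_2)^2}+\frac\delta{(\zeta_1+\zeta_2)^2}+\frac{\text{holomorphic}}{(\zeta_1\zeta_2)^\nu}\Bigr)d\zeta_1d\zeta_2 .
\end{equation}
Elements of $V$ have order at least $-\nu$ at $q$. The leading coefficient of $B(\cdot,w)$ is a nonzero odd differential in $w$, so this order is attained for some $w\in\Sigma$. Condition $(\mathrm C_{g,n})$ implies that
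\begin{equation}\label{eq:bound}
dF_{g,n}[\alpha]\text{ has a pole of order at most $\nu$ at $q$.}
\end{equation}
For $\alpha$ of order $-\nu$, the function $\alpha^2/Q$ has order $\mu-2\nu$. So $(\mathrm C_{0,3})$ gives $\mu\ge2\nu$ or $\mu\ge\nu+1$. Hence $\mu\ge0$, and $\mu>\nu$ if $\nu>0$. We prove the remaining assertions separately for each $\mu$.

\smallskip
\emph{Case $\mu=0$.} Here $\nu=\delta=0$ and $t$ is a local coordinate, so $a$ and the $b_{ij}$ are holomorphic. By \eqref{eq:F0n}, $F_{1,1}$ is holomorphic if and only if $\theta$ is. If $\theta$ is holomorphic, then so are all $F_{g,n}[\alpha]$ by Lemma~\ref{lem:flat}.

\smallskip
\emph{Case $\mu\ge2$.} We measure orders in $\zeta$, allowing half-integers. The operator $\partial_t$ is a unit times $\zeta^{\mu/2}\partial_\zeta$, so it raises the order by at least $\mu/2-1\ge0$. The first term of \eqref{eq:Blocal} contributes to $b_{ij}$ a polynomial in $\partial_t^2\zeta/\partial_t\zeta$ and its derivatives. The second contributes a polynomial in the ratios $\partial_t^k\zeta/\zeta$, $k\ge1$. Both contributions are bounded, and they vanish at $q$ if $\mu>2$. The third term contributes $O(\zeta^{\mu-2\nu})$. Also $a=O(\zeta^{\mu/2-\nu})$.

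So if $\mu\ge2\nu$, then all $b_{ij}$ and $\partial_t^ka$ are bounded. If $\lambda^2=\theta^2/Q$ is bounded as well, Lemma~\ref{lem:flat} gives (1).

Suppose now that $\lambda$ has a pole of order $\rho>0$. Its $t$-derivatives have poles of order at most $\rho$. If $\mu\ge2\nu$, consider $F_{g,1}$. By the weight count, every monomial other than $\lambda^{4g-2}$ has fewer than $4g-2$ factors $\partial_t^k\lambda$. By Lemma~\ref{lem:leading}, $F_{g,1}$ has a pole of order exactly $(4g-2)\rho$. This contradicts \eqref{eq:bound} for large $g$, and already for $g=1$ if $\nu=0$. If $\mu<2\nu$, choose $\alpha$ for which $a$ has a pole of order $\sigma>0$. In the same way, $F_{0,n}[\alpha]$ has a pole of order $(n-3)\rho+(n-1)\sigma$, which contradicts \eqref{eq:bound} for large $n$. Thus $q$ is polar.

\smallskip
\emph{Case $\mu=1$.} Here $\nu=0$ and $t$ is a unit times $\zeta^{1/2}$. By \eqref{eq:coord} and \eqref{eq:Blocal},
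\[
Q\,F_{1,1}=\Bigl(\frac\delta8-\frac1{32}+O(\zeta)\Bigr)\frac{d\zeta^2}{\zeta^2}-\frac{\theta^2}{24}.
\]
So $F_{1,1}$ is holomorphic if and only if $\theta$ has a simple pole with $(\res\theta)^2=3\delta-\frac34$. For $\delta=1$ this says that $q$ is a Bessel point. Assume this equality. We must show that all $F_{g,n}[\alpha]$ are holomorphic if $\delta=1$, and that $F_{2,1}$ has a pole if $\delta=0$.

Put $r=\frac12+\res\theta$ and $s=1-r$. If $\delta=1$, then $(r,s)=(2,-1)$ or $(-1,2)$. If $\delta=0$, then $r^2=r-1$. The differentials $e^{\pm h}dt$ have primitives $x=\zeta^r\cdot\text{unit}$ and $y=\zeta^s\cdot\text{unit}$. No logarithm occurs, because either the exponents are not real or the units are even in $\zeta$. The form $y\,dx$ is holomorphic and nonzero at $q$, and odd if $\delta=1$. So we may choose $\zeta$ with $y\,dx=d\zeta$, that is, $\ell=\zeta_+-\zeta_-$.

Let $j\ge1$ be an integer and $\kappa=j/s$. Then $y^{\kappa-1}dy$ is a unit times $\zeta^{j-1}d\zeta$. Equations \eqref{eq:residue}, \eqref{eq:prime} and \eqref{eq:Blocal} give
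\begin{gather}\label{eq:simple}
\res_q\ y^{\kappa-1}dy\,[\hbar^\chi]F[\alpha]=\prod_{i=1}^{\chi-1}(\kappa-i)\ \res_{\zeta_-=0}\ \res_{\zeta_+=\zeta_-}\frac{H\,R\,d\zeta_+d\zeta_-}{(\zeta_+-\zeta_-)^{\chi+2}},\\
\notag
H=\sqrt{x'_+x'_-}\,\Bigl(\frac\ell v\Bigr)^{\kappa+1}\Bigl(\frac{\zeta_++\zeta_-}{2\sqrt{\zeta_+\zeta_-}}\Bigr)^\delta .
\end{gather}
The factor $R$ comes from $\alpha$ and the last term of \eqref{eq:Blocal}. It is holomorphic near $(0,0)$, and $R(0,0)=1$.

Let $\delta=1$. For $r=2$, the function $x$ is even and $v/\ell$ is a unit times $\zeta_++\zeta_-$. For $r=-1$, the function $1/x$ is a local coordinate and $\ell/v$ is a unit times $\zeta_+\zeta_-$. Up to a unit, we obtain respectively
\[
H=(\zeta_++\zeta_-)^j,\qquad H=(\zeta_+\zeta_-)^{(j-1)/2}(\zeta_++\zeta_-).
\]
For odd $j$ both are holomorphic at $(0,0)$, so \eqref{eq:simple} vanishes. Since $F[\alpha]$ is odd, it has no pole at $q$.

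Let $\delta=0$. Take $\alpha=0$ and $\chi=j=3$. The product in \eqref{eq:simple} is nonzero, as $\kappa$ is not real. The $2$-form is a sum of terms of degrees $0,1,2,\dots$ under simultaneous scaling of $\zeta_\pm$, and only degree $0$ contributes. Up to a nonzero factor we may thus take $x=\zeta^r$ and $R=1$. In the coordinates $\zeta_\pm=\zeta e^{\pm\xi/2}$ the iterated residue is a nonzero multiple of
\[
[\xi^4]\,\cS(\xi)^{\kappa-4}\cS(r\xi)^{-\kappa-1}=\frac{p_2^2}{1152}-\frac{p_4}{2880},\qquad p_k=\kappa(1-r^k)-4-r^k,
\]
where we used $\log\cS(\xi)=\xi^2/24-\xi^4/2880+\cdots$. From $\kappa=3/(1-r)$ and $r^2=r-1$ we get $p_2=2r$ and $p_4=7r^2$. The coefficient is $r^2/960\ne0$, so $F_{2,1}$ has a pole at $q$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Theorem \ref{thm:finite}(1),(2)}
Let $B$ be a kernel on an admissible compact model, and let $\alpha,\beta\in V$. The differential $\beta F_{g,n}[\alpha]$ is meromorphic on $S$ and $\iota$-invariant. The residue theorem and Proposition~\ref{prop:outer}(1) give
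\[
2\sum_{p\in\Sigma}\res_p\ \beta F_{g,n}[\alpha]+\sum_{q\,:\,\nu_q>0}\res_q\ \beta F_{g,n}[\alpha]=0.
\]
By Lemma~\ref{lem:V}(1), condition $(\mathrm C_{g,n})$ is therefore equivalent to \eqref{eq:balance} in type $(g,n)$. Proposition~\ref{prop:criterion} now gives the ``if'' part of Theorem~\ref{thm:main}(2).

Conversely, if the swap holds, then all $(\mathrm C_{g,n})$ hold. Proposition~\ref{prop:algebraic} provides a compact model on which $B$ is a kernel. By Proposition~\ref{prop:outer}(2) it is admissible and the bound on $\nu_q$ holds. Then \eqref{eq:balance} follows from the previous paragraph. This proves Theorem~\ref{thm:main}(2). Part (1) follows, since regular kernels exist and \eqref{eq:balance} is empty for them.

Theorem~\ref{thm:finite}(1) follows from Proposition~\ref{prop:criterion} with $T=\{(0,3),(0,4)\}$ and Proposition~\ref{prop:algebraic}. In Theorem~\ref{thm:finite}(2), conditions $(\mathrm C_{0,3})$, $(\mathrm C_{1,1})$ and $(\mathrm C_{2,1})$ hold. So the model is admissible by Proposition~\ref{prop:outer}(2), and Theorem~\ref{thm:main}(1) applies. \qed

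\section{Examples and applications}\label{sec:examples}

In this section $B_0=dz_1dz_2/(z_1-z_2)^2$.

\subsection{Entire functions}
\begin{corollary}
Let $\Sigma=\C$, and let $x,y$ be entire functions with finitely many critical points. The swap holds for some $B$ if and only if there are polynomials $f,p_1,p_2$ with
\[
dx=p_1e^{f}dz,\qquad dy=p_2e^{-f}dz,\qquad 2\deg f-2\le\deg p_1+\deg p_2 .
\]
In this case it holds for $B=B_0$.
\end{corollary}

\begin{proof}
A connected compact Riemann surface containing $\C$ is $\C\cup\{\infty\}$, so a compact model must be split. Meromorphy of $Q$ at $\infty$ gives the stated form of $dx$ and $dy$ with $f$ entire. Meromorphy of $\theta=df+\frac12d\log(p_1/p_2)$ means that $f$ is a polynomial. The pole of $Q=p_1p_2\,dz^2$ at $\infty$ has order at least $4$, and $\theta^2/Q$ is bounded there exactly when the inequality holds.
\end{proof}

\subsection{Schwarz--Christoffel integrals}
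Let $c_0,c_1\in\C$, and let $p_1,p_2$ be polynomials that do not vanish at $0$ and $1$, with $\deg p_1p_2\ge2$. Let $\Sigma\subset\C\setminus\{0,1\}$ be a simply connected domain containing their roots, and put
\[
dx=z^{c_0-1}(1-z)^{c_1-1}p_1\,dz,\qquad dy=z^{-c_0-1}(1-z)^{-c_1-1}p_2\,dz .
\]
The points $0,1,\infty$ are polar and all other outer points of the split model are ordinary. So the swap holds with $B=B_0$, although $dx$ and $dy$ have in general infinitely many branches.

\subsection{A Bessel point}
Let $S=\C P^1$, $\iota(z)=-z$, $\Sigma=\{\operatorname{Re}z>0\}$, $x=z^2$ and $y=z+z^{-1}$. Then $0$ is a Bessel point and $\infty$ is polar. So the swap holds with $B=B_0+dz_1dz_2/(z_1+z_2)^2$. Taking $\cP=\varnothing$, we see that \eqref{eq:swap} is a closed formula for the dual recursion at the critical point $z=1$ of $y$.

\subsection{Proof of Theorem \ref{thm:finite}(3)}
Let $\Sigma$ be a disc in $\C\setminus\{0\}$, and put $x=z^r/r$, $y=z^{1-r}$, $r=e^{\pi i/3}$ and $B=B_0$. This kernel is regular on the split model, and $\infty$ is polar. At $0$ we are in the case $\mu=1$, $\delta=0$ of Proposition~\ref{prop:outer}, so $(\mathrm C_{2,1})$ fails.

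Now consider \eqref{eq:simple} for $F_{g,n}[\alpha]$ with $g\le1$. The part of $R$ of degree $n-1$ in $\alpha$ is $\ell^{n-1}$ times a holomorphic function. So the terms of the $2$-form have degrees at least $j+1-2g$. Degree $0$ occurs only for $g=j=1$, and then the residue is a multiple of
\[
[\xi^2]\,\cS(\xi)^{\kappa-2}\cS(r\xi)^{-\kappa-1}=\tfrac1{24}(r-1-r^2)=0 .
\]
Thus $F_{g,n}[\alpha]$ is holomorphic at all outer points, and $(\mathrm C_{g,n})$ follows from the residue theorem. By Proposition~\ref{prop:criterion}, the swap holds in genera $0$ and $1$ for all $n$ and fails in type $(2,1)$. Hence the bound $3$ is sharp.

For the second assertion take $M\ge2$ and
\[
\Sigma=\C\setminus\{z^M=1\},\qquad x=z^M-1,\qquad y=\frac zx,\qquad B=B_0+\frac{dx_1dx_2}{x_1x_2}.
\]
The outer points of $\C P^1$ are $\infty$ and the $M$-th roots of unity. All are polar, with $\nu=1$. Each $\alpha\in V$ has the same residue $c_\alpha$ at all roots of unity, and $c_\alpha\neq0$ for some $\alpha$. At $\infty$ we have $\mu=3$, so all variables of Lemma~\ref{lem:flat} vanish there, and so does $F_{g,n}[\alpha]$.

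At a root of unity $\epsilon$ we have $\mu=2$, and $x$ is a local coordinate. At this point $\lambda^2=-1/\epsilon$ and $a=c_\alpha\lambda$, and the $t$-derivatives of $\lambda$ and $a$ vanish. By \eqref{eq:coord} with $\zeta=x$, the value of $b_{ij}$ is $\lambda^{i+j+2}$ times a number independent of $\epsilon$. Hence $F_{g,n}[\alpha](\epsilon)=k_{g,n}c_\alpha^{n-1}\epsilon^{-\chi}$ for some constants $k_{g,n}$, and $k_{0,n}\ne0$ by Lemma~\ref{lem:leading}. Condition \eqref{eq:balance} in type $(g,n)$ becomes
\[
k_{g,n}\sum_{\epsilon^M=1}\epsilon^{-\chi}=0 .
\]
So the swap holds for $2g-2+n<M$ and fails in type $(0,M+2)$. \qed

\end{document}
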